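\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cm}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{Traveling waves for a particle system with mean-field interaction:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles on the real line jump forward at a rate that decreases with their rank. Stolyar proved that the mean-field equation of this system has a traveling wave solution when the jump size has a finite second moment, and that the wave has a finite $(\ell-1)$-th moment when the jump size has a finite $\ell$-th moment. We give a short and elementary proof. The wave equation can be integrated once, and the result is a fixed point equation for an explicit order-preserving operator. A classical monotone iteration solves this equation, and two one-step inequalities bound the tails of any solution. The proof needs only a finite mean jump size, and it shows that the moment condition is sharp. We also prove that the wave is always unique up to a shift, and that it is attracting whenever the jump size distribution is non-arithmetic.
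\end{abstract}

\section{Introduction}

The subject of this paper is the existence theorem of Stolyar \cite{St20} for traveling waves of a mean-field jump model. We prove it, in a stronger form, using only calculus, dominated convergence and the Arzel\`a--Ascoli theorem.

\subsection{The particle system and its mean-field model}

Place $n$ particles on the real line. A particle at quantile $\nu$ of their empirical distribution jumps to the right at a rate close to $\mu\eta(\nu)$. Here $\mu>0$, and $\eta$ is continuous and strictly decreasing on $[0,1]$, from $\eta(0)=1$ to $\eta(1)=0$. Jump sizes are independent copies of a random variable $Z\ge0$ with distribution function $J$. Write $\bar J=1-J$ and $m^{(p)}=\E Z^p$. Our standing assumption is
\begin{equation}\label{eq-mean}
0<m^{(1)}<\infty .
\end{equation}
The system comes from \cite{GMP,GSS}, where the particles are the local clocks of the processors in a parallel simulation.

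For large $n$, the fraction of particles in $(-\infty,x]$ at time $t$ is approximated by a deterministic function $f(x,t)$, the \emph{mean-field model}. The average displacement per unit time is
\[
v=\mu\, m^{(1)}\int_0^1\eta(\nu)\,d\nu .
\]
A \emph{traveling wave} is a mean-field model of the form $\phi(x-vt)$, and $\phi$ is its \emph{shape}.

\subsection{Prior results}

The passage from the particle system to the mean-field model is justified, under additional assumptions, in \cite{GMP,St22}. We do not consider it here. Paper \cite{GSS} shows, also under additional assumptions, that a traveling wave is unique and attracting provided that it exists.

Existence for general $\eta$ and $J$ is the main theorem of \cite{St20}: if $m^{(\ell)}<\infty$ for an integer $\ell\ge2$, then a shape exists, and every shape has a finite $(\ell-1)$-th moment. Together with \cite{GSS}, this yields the second theorem of \cite{St20}, which gives uniqueness and attraction when $J$ has a density bounded away from zero on compact subsets of $[0,\infty)$.

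\subsection{Main results of this paper}

\begin{itemize}
\item Theorem~\ref{thm-existence}: a shape exists under \eqref{eq-mean} alone. Its left tail decays exponentially, and it has a finite $p$-th moment exactly when $m^{(p+1)}<\infty$. This contains the main theorem of \cite{St20}.
\item Theorem~\ref{thm-attraction}: the shape is unique up to a shift, and it is attracting if $J$ is non-arithmetic. This contains the second theorem of \cite{St20}.
\end{itemize}
No result of \cite{St20} or \cite{GSS} is used in the proofs.

\subsection{Overview of the technical approach}

Both sides of the wave equation are derivatives. After one integration the equation reads
\begin{equation}\label{eq-intro}
\phi(x)=\E\, g(\phi(x-Y)),\qquad g(\nu)=\frac{\int_0^\nu\eta}{\int_0^1\eta},
\end{equation}
where $Y\ge0$ has density $\bar J/m^{(1)}$. The right-hand side is increasing in $\phi$, so monotone iteration applies. Iterating above a step of height $\epsilon$ produces a function that solves \eqref{eq-intro} up to an error $\epsilon$. We center this function and let $\epsilon\downarrow0$. No tightness estimate is needed: the limits at $\pm\infty$ of a monotone solution are fixed points of $g$, and the only fixed points are $0$ and $1$. The tail bounds come from $g'(0)>1$ on the left and from $g'(1)=0$ on the right.

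The iteration is due to Weinberger \cite{W82}. For $\eta(\nu)=1-\nu$, equation \eqref{eq-intro} was found by Jonckheere and Shneer \cite{JS}. Section~\ref{sec-previous} gives details.

\subsection{Outline of the rest of the paper}

Section~\ref{sec-notation} fixes notation. Section~\ref{sec-model} contains the definitions, the two theorems and a comparison with earlier work. Section~\ref{sec-char} derives \eqref{eq-intro}. The proof of Theorem~\ref{thm-existence} consists of that section and Sections~\ref{sec-existence}--\ref{sec-moments}. Theorem~\ref{thm-attraction} is proved in Sections~\ref{sec-unique}--\ref{sec-attraction}. Section~\ref{sec-discussion} comments on the assumptions.

\section{Basic notation}\label{sec-notation}

Let $\cm$ be the set of all non-decreasing functions $u:\R\to[0,1]$. A \emph{distribution function} is a right-continuous $F\in\cm$ with $F(-\infty)=0$ and $F(\infty)=1$. For such $F$, let $\bar\eta(y,F)$ be the average of $\eta$ over $[F(y-),F(y)]$; this is $\eta(F(y))$ if $F$ is continuous at $y$.

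We write $a^\pm=\max\{\pm a,0\}$ and $a\wedge b=\min\{a,b\}$, and set $\sgn 0=0$. The indicator of a condition $A$ is $I\{A\}$. The sup-norm and the $L_1$-norm on $\R$ are $\|\cdot\|$ and $\|\cdot\|_1$. The distribution $J$ is \emph{non-arithmetic} if it is not concentrated on $h\Z$ for any $h>0$.

\section{The mean-field model}\label{sec-model}

\subsection{Definitions}

The two definitions are those of \cite{St20}.

\begin{defn}\label{def-mfm}
A \emph{mean-field model} is a function $f(x,t)$, $x\in\R$, $t\ge0$, with three properties.
\begin{itemize}
\item[(a)] Each $f(\cdot,t)$ is a distribution function.
\item[(b)] The functions $f(x,\cdot)$ are non-increasing and Lipschitz, with a common constant.
\item[(c)] At every $(x,t)$ where the derivative exists,
\begin{equation}\label{eq-mfm}
\partial_t f(x,t)=-\mu\int_{(-\infty,x]}\bar\eta(y,f(\cdot,t))\,\bar J(x-y)\,d_yf(y,t).
\end{equation}
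\end{itemize}
\end{defn}

\begin{defn}
A distribution function $\phi$ is a \emph{traveling wave shape} if $\phi(x-vt)$ is a mean-field model.
\end{defn}

\subsection{Main results}

\begin{thm}\label{thm-existence}
Assume \eqref{eq-mean}.

(i) A traveling wave shape exists.

(ii) For every traveling wave shape $\phi$, the value $\phi(x)$ tends to $0$ exponentially fast as $x\to-\infty$, and for every real $p>0$,
\[
\int_{-\infty}^\infty|x|^p\,d\phi(x)<\infty\quad\Longleftrightarrow\quad m^{(p+1)}<\infty .
\]
\end{thm}

The main theorem of \cite{St20} follows by taking $p=\ell-1$.

\begin{thm}\label{thm-attraction}
Assume \eqref{eq-mean}.

(i) Any two traveling wave shapes differ by a shift.

(ii) Let $J$ be non-arithmetic. Let $f$ be a mean-field model such that $f(\cdot,0)$ is at a finite $L_1$-distance from the traveling wave shapes, and let $\phi$ be the shape with $\int[f(x,0)-\phi(x)]\,dx=0$. Then, as $t\to\infty$,
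\[
\|f(\cdot+vt,t)-\phi\|_1\to0\quad\text{and}\quad\|f(\cdot+vt,t)-\phi\|\to0 .
\]
\end{thm}

If $m^{(2)}<\infty$, the shapes have finite means by Theorem~\ref{thm-existence}. The hypothesis on $f$ then says that $f(\cdot,0)$ has a finite mean, and $\phi$ is the shape with that mean. A distribution with a density is non-arithmetic, so the second theorem of \cite{St20} is a special case.

Measuring space in units of $m^{(1)}$ and time in units of $(\mu\int_0^1\eta)^{-1}$, we may assume in all proofs that
\begin{equation}\label{eq-wlog}
m^{(1)}=1,\qquad \mu\int_0^1\eta(\nu)\,d\nu=1,\qquad\text{and hence}\quad v=1 .
\end{equation}

\subsection{Previous work}\label{sec-previous}

\subsubsection{The proof in \cite{St20}}

There a shape is sought as a fixed point of an implicitly defined operator, which returns the stationary law of a tagged particle. The particle is first confined to a bounded interval. The confined problem is solved by a topological fixed point theorem, and its solution is shown to be unique and monotone in the parameters, so that the speed can be adjusted to fix the median. As the interval grows, a regeneration argument identifies the limiting speed, and a quadratic Lyapunov function combined with a fluid limit gives tightness. The moment bound adapts a theorem on queueing networks.

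From that proof we keep the plan of centering approximate solutions at their median and passing to a limit. The other steps are not needed.

\subsubsection{The distributional equation of \cite{JS}}

Jonckheere and Shneer study the ``power-of-2'' rule, which corresponds to $\eta(\nu)=1-\nu$, and they allow an additional L\'evy motion. Without that motion, their equation for the shape is $X\overset{d}{=}\min\{X_1,X_2\}+Y$, with $X_1,X_2$ independent copies of $X$. This is \eqref{eq-intro} with $g(\nu)=1-(1-\nu)^2$. They solve it through a smoothing transform and martingale limits of a branching random walk, which also gives a representation of the shape and information on its tails. That route uses the special form of $g$. Lemma~\ref{lem-char} below extends their equation to all $\eta$.

\subsubsection{Other related work}

Equations of the form \eqref{eq-intro} are classical in population biology. See \cite{DK} and \cite{GPT}; the latter obtains existence, also for non-monotone $g$, from exponential sub- and supersolutions and Schauder's theorem.

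The argument in Section~\ref{sec-existence} is Weinberger's construction of waves for order-preserving recursions \cite{W82,LWL}, in the form given by Yagisita \cite{Y}. Once Lemma~\ref{lem-char} is available, existence also follows from \cite[Theorem~3]{Y}, with a unit step as the supersolution. We claim no novelty for the iteration, and we write it out in full because in our case it is very short. What is new in the existence proof is the reduction of the general model to a setting where the iteration applies.

The use of the $L_1$-distance as a Lyapunov function for this model is due to \cite{GSS}. Combining $L_1$-contraction with comparison to shifted waves is a standard method for conservation laws; see \cite{OR}.

\section{Traveling wave shapes as fixed points}\label{sec-char}

Under \eqref{eq-wlog}, $g(\nu)=\mu\int_0^\nu\eta$. This function is continuously differentiable, strictly increasing and strictly concave, with $g(0)=0$, $g(1)=1$, $g'(0)=\mu$ and $g'(1)=0$. In particular,
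\begin{equation}\label{eq-g}
g(\nu)>\nu\quad\text{for }0<\nu<1 .
\end{equation}

Let $Y$ have density $\bar J$ on $[0,\infty)$. For a bounded Borel function $q$, put
\[
Sq(x)=\E\,q(x-Z),\qquad Kq(x)=\E\,q(x-Y).
\]
By Fubini's theorem, $Kq(x)=\E\int_{x-Z}^xq(z)\,dz$. Therefore
\begin{equation}\label{eq-key}
Kq(b)-Kq(a)=\int_a^b\big[q(x)-Sq(x)\big]\,dx,\qquad a<b .
\end{equation}
The operator we work with is
\[
Tu=Kg(u),\quad\text{that is,}\quad Tu(x)=\E\,g(u(x-Y)),\qquad u\in\cm .
\]

\begin{lem}\label{lem-T}
The operator $T$ maps $\cm$ into itself, preserves order and commutes with shifts. If $u_j\to u$ pointwise, then $Tu_j\to Tu$ pointwise. Each $Tu$ is $1$-Lipschitz, vanishes wherever $u$ does, and satisfies $Tu(\pm\infty)=g(u(\pm\infty))$.
\end{lem}

\begin{proof}
The Lipschitz bound is \eqref{eq-key} with $q=g(u)$. Since $Y\ge0$, we have $Tu\le g(u)$, so $Tu$ vanishes wherever $u$ does. The rest follows from the definition and dominated convergence.
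\end{proof}

\begin{lem}\label{lem-char}
Equation \eqref{eq-mfm} is the same as
\begin{equation}\label{eq-mfm2}
\partial_tf=Sg(f)-g(f),
\end{equation}
where $S$ acts on the variable $x$. A distribution function $\phi$ is a traveling wave shape if and only if $\phi=T\phi$.
\end{lem}

\begin{proof}
Let $F=f(\cdot,t)$. Substituting the $\nu$-quantile of $F$ for $y$ gives
\[
\mu\int_{(-\infty,x]}\bar\eta(y,F)\,dF(y)=\mu\int_0^{F(x)}\eta(\nu)\,d\nu=g(F(x)).
\]
So $\mu\bar\eta(y,F)\,dF(y)$ is the law of a random variable $W$ with distribution function $g(F)$. Take $W$ independent of $Z$. The right-hand side of \eqref{eq-mfm} is then
\[
-\pr\{W\le x<W+Z\}=Sg(F)(x)-g(F(x)),
\]
which proves \eqref{eq-mfm2}.

Let $\phi$ be a traveling wave shape. By Definition~\ref{def-mfm}(b) it is Lipschitz. By \eqref{eq-mfm2} and \eqref{eq-key}, $\phi'=g(\phi)-Sg(\phi)=(T\phi)'$ almost everywhere. Both $\phi$ and $T\phi$ vanish at $-\infty$, so they are equal.

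Conversely, let $\phi=T\phi$. Then $\phi$ is $1$-Lipschitz, so $g(\phi)-Sg(\phi)$ is continuous, and by \eqref{eq-key} it equals $\phi'$ at every point. Hence $\phi(x-t)$ satisfies (a)--(c) of Definition~\ref{def-mfm}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm-existence}(i): Existence}\label{sec-existence}

Fix $\epsilon\in(0,1)$ and define
\[
u_0=0,\qquad u_{j+1}(x)=\max\big\{\epsilon I\{x\ge0\},\ Tu_j(x)\big\}.
\]
By Lemma~\ref{lem-T} and induction, the $u_j$ belong to $\cm$, increase with $j$, and vanish on $(-\infty,0)$. Their limit $u\in\cm$ vanishes there too, and $u(x)=\max\{\epsilon I\{x\ge0\},Tu(x)\}$. In particular,
\begin{equation}\label{eq-approx}
0\le u-Tu\le\epsilon .
\end{equation}
Letting $x\to\infty$, we see that $u(\infty)\ge\epsilon$ and $u(\infty)\ge g(u(\infty))$. By \eqref{eq-g}, $u(\infty)=1$. The continuous function $Tu$ thus runs from $0$ to $1$, so $u$ has a shift $u^\epsilon$ with $Tu^\epsilon(0)=1/2$.

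The functions $Tu^\epsilon$ are $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, along some sequence $\epsilon\downarrow0$ they converge pointwise to a continuous $\phi\in\cm$ with $\phi(0)=1/2$. By \eqref{eq-approx}, also $u^\epsilon\to\phi$, and therefore
\[
T\phi=\lim Tu^\epsilon=\phi .
\]
The limits $\phi(-\infty)\le1/2\le\phi(\infty)$ are then fixed points of $g$, so by \eqref{eq-g} they are $0$ and $1$. By Lemma~\ref{lem-char}, $\phi$ is a traveling wave shape. \qed

\subsection{Proof of Theorem~\ref{thm-existence}(ii): Tails and moments}\label{sec-moments}

Let $\phi=T\phi$ be a traveling wave shape, shifted so that $\phi(0)=1/2$.

\emph{Left tail.} By concavity, $g(\nu)\ge2g(1/2)\,\nu$ for $\nu\le1/2$, and $2g(1/2)>1$. Choose $b$ so large that $r=2g(1/2)\,\pr\{Y\le b\}>1$. For $x\le0$,
\[
\phi(x)=\E\,g(\phi(x-Y))\ge\pr\{Y\le b\}\,g(\phi(x-b))\ge r\,\phi(x-b).
\]
Hence $\phi(-jb)\le r^{-j}$ for $j=1,2,\dots$, which is the exponential decay.

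\emph{Right tail.} Let $W$ have distribution function $g(\phi)$ and be independent of $Y$. The equation $\phi=T\phi$ says that $X=W+Y$ has distribution function $\phi$. Note that
\[
\E Y^p=\int_0^\infty y^p\bar J(y)\,dy=\frac{m^{(p+1)}}{p+1}.
\]
Suppose that this is finite. Since $g'(1)=0$, there is $a>0$ with $g'(\phi(a))\le2^{-p-1}$. The law of $W$ is $g'(\phi)\,d\phi$, and $g'$ is decreasing. So, with $M_R=\E(X^+\wedge R)^p<\infty$,
\[
\E(W^+\wedge R)^p\le a^p+2^{-p-1}M_R .
\]
As $X^+\wedge R\le(W^+\wedge R)+Y$, it follows that
\[
M_R\le2^p\big[\E(W^+\wedge R)^p+\E Y^p\big]\le\tfrac12M_R+2^p\big(a^p+\E Y^p\big).
\]
Thus $M_R\le2^{p+1}(a^p+\E Y^p)$ for every $R$. Letting $R\to\infty$ and using the left tail bound, we get $\E|X|^p<\infty$.

Conversely, if $\E|W+Y|^p<\infty$, then by independence $\E|w+Y|^p<\infty$ for some real $w$, and so $\E Y^p<\infty$. \qed

\medskip
This completes the proof of the main theorem. The remainder of the section concerns Theorem~\ref{thm-attraction}.

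\subsection{Proof of Theorem~\ref{thm-attraction}(i): Uniqueness}\label{sec-unique}

Shapes are continuous, so any two can be shifted to take the value $1/2$ at $0$. It is therefore enough to prove the following.

\begin{lem}\label{lem-touch}
Two traveling wave shapes that agree at one point are identical.
\end{lem}

\begin{proof}
Suppose that $\phi(0)=\psi(0)$, and put $w=\phi-\psi$ and $D=g(\phi)-g(\psi)$. Then $\sgn D=\sgn w$, $|D|\le\mu|w|$ and $w=KD$. By \eqref{eq-key}, almost everywhere,
\[
|w|'=\sgn(w)\,(D-SD)\ge|D|-S|D|=(K|D|)' .
\]
So the Lipschitz function $|w|-K|D|$ is non-decreasing. It tends to $0$ at both $\pm\infty$, and hence
\[
|w(x)|=\int_0^\infty|D(x-y)|\,\bar J(y)\,dy\quad\text{for all }x .
\]
Pick $\delta>0$ with $\bar J(\delta)>0$. If $w(x)=0$, this identity forces $D$, and with it $w$, to vanish on $[x-\delta,x]$. Starting from $w(0)=0$, we obtain $w=0$ on $(-\infty,0]$. For $x\ge0$ the identity now gives $|w(x)|\le\mu\int_0^x|w(y)|\,dy$, and Gronwall's inequality yields $w=0$.
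\end{proof}

Applied to a shape $\phi$ and its own shifts, the lemma shows that $\phi$ takes no value twice, since otherwise $\phi$ would be periodic. Thus $\phi$ is an increasing bijection from $\R$ onto $(0,1)$.

\subsection{Proof of Theorem~\ref{thm-attraction}(ii): Attraction}\label{sec-attraction}

Write $F_t=f(\cdot+t,t)$ and $\phi_c=\phi(\cdot-c)$. Note that $\int(\phi-\phi_c)\,dx=c$ and $\|\phi-\phi_c\|_1=|c|$. For $F\in\cm$ define
\[
Q_c(F)=\int_\R\E\big[D(x)D(x-Z)\big]^-dx,\qquad\text{where } D=g(F)-g(\phi_c).
\]
This quantity measures how often $F-\phi_c$ changes sign across a jump. We show that it is dissipated for every $c$, and deduce that a limit of $F_t$ must be a shift of $\phi$.

\begin{lem}\label{lem-diss}
For every $c$, the integral $\int(F_t-\phi_c)\,dx$ does not depend on $t$, and
\begin{equation}\label{eq-diss}
\|F_t-\phi_c\|_1+\int_s^tQ_c(F_\tau)\,d\tau\le\|F_s-\phi_c\|_1,\qquad 0\le s\le t .
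\end{equation}
Consequently, both $\|(F_t-\phi_c)^+\|_1$ and $\|(F_t-\phi_c)^-\|_1$ are non-increasing in $t$.
\end{lem}

\begin{proof}
Put $w(x,t)=f(x,t)-\phi_c(x-t)$ and $D(x,t)=g(f(x,t))-g(\phi_c(x-t))$.

By \eqref{eq-key}, the non-negative function $g(f)-Sg(f)$ has integral $1$ in $x$. So \eqref{eq-mfm2} gives $\int[f(x,0)-f(x,t)]\,dx=t$, with a non-negative integrand. The same holds for the wave. Hence $\int w(x,t)\,dx$ is constant, and $\|w(\cdot,t)\|_1\le\|w(\cdot,0)\|_1+2t$. As $|D|\le\mu|w|$, the function $D$ is integrable on every strip $\R\times[0,t]$.

For $|a|\le1$ and any real $b$ we have $\sgn(a)\,b\le|b|-(ab)^-$. Therefore, for each $x$ and almost all $t$,
\[
\partial_t|w|=\sgn(D)\,(SD-D)\le S|D|-|D|-\E\big[D(x,t)D(x-Z,t)\big]^- .
\]
Integrate over time and space. Since $\int(S|D|-|D|)\,dx=0$, this gives \eqref{eq-diss}. The last claim follows from $2\|w^\pm\|_1=\|w\|_1\pm\int w\,dx$.
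\end{proof}

\emph{Step 1: a limit with no dissipation.} By \eqref{eq-diss},
\[
\int_0^\infty\!\!\int_\R e^{-|c|}Q_c(F_t)\,dc\,dt\le\int_\R e^{-|c|}\big(\|F_0-\phi\|_1+|c|\big)\,dc<\infty .
\]
So the inner integral on the left tends to $0$ along some sequence $t_n\to\infty$. By Helly's theorem we may assume that $F_{t_n}\to F\in\cm$ pointwise. Fatou's lemma then gives
\begin{equation}\label{eq-zero}
\int_\R e^{-|c|}Q_c(F)\,dc=0 .
\end{equation}

\emph{Step 2: the convergence holds in $L_1$.} For $c>0$ we have $\phi_c\le\phi\le\phi_{-c}$, so
\[
|F_t-\phi|\le(\phi_{-c}-\phi_c)+(F_t-\phi_{-c})^++(F_t-\phi_c)^- .
\]
By Lemma~\ref{lem-diss},
\[
\sup_{t\ge0}\int_{|x|>R}|F_t-\phi|\,dx\le\int_{|x|>R}(\phi_{-c}-\phi_c)\,dx+\|(F_0-\phi_{-c})^+\|_1+\|(F_0-\phi_c)^-\|_1 .
\]
The last two terms tend to $0$ as $c\to\infty$, by dominated convergence with majorant $|F_0-\phi|$. For fixed $c$, the first term tends to $0$ as $R\to\infty$. The tails are thus uniformly small, and so $F_{t_n}-\phi\to F-\phi$ in $L_1$. In particular, $\int(F-\phi)\,dx=0$.

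\emph{Step 3: the limit is $\phi$.} Let $\sigma(x)=x-\phi^{-1}(F(x))$, with $\phi^{-1}(0)=-\infty$ and $\phi^{-1}(1)=\infty$. Then $g(F(x))-g(\phi_c(x))$ has the sign of $c-\sigma(x)$. If $\sigma(x)\ne\sigma(x-y)$, the signs at $x$ and $x-y$ are opposite for all $c$ in an open interval. Hence \eqref{eq-zero} implies that $J$ gives full mass to the set
\[
G=\{y\in\R:\ \sigma(\cdot-y)=\sigma\ \text{ almost everywhere}\}.
\]
This set is a subgroup of $\R$. It is closed, because translations of the bounded function $\arctan\sigma$ are continuous in $L_1$ on bounded intervals. Every proper closed subgroup of $\R$ lies in some $h\Z$, and $J$ is non-arithmetic, so $G=\R$. Thus $\sigma$ equals a constant $c$ almost everywhere. The constant is finite, since $F-\phi$ is integrable. So $F=\phi_c$ almost everywhere, and $c=\int(\phi-F)\,dx=0$.

We have shown that $\|F_{t_n}-\phi\|_1\to0$. By \eqref{eq-diss}, $\|F_t-\phi\|_1$ is non-increasing, so it tends to $0$ as $t\to\infty$. Finally, $F_t$ is monotone and $\phi$ is $1$-Lipschitz, which gives $\|F_t-\phi\|^2\le2\|F_t-\phi\|_1$ and hence uniform convergence. \qed

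\section{Discussion}\label{sec-discussion}

\subsection{The jump-rate function}

Sections~\ref{sec-char} and \ref{sec-existence} use the strict decrease of $\eta$ only to obtain \eqref{eq-g}. A traveling wave shape therefore exists for every continuous $\eta\ge0$ such that $\int_0^\nu\eta>\nu\int_0^1\eta$ for all $0<\nu<1$. In words, the rearmost fraction $\nu$ of the particles should move faster, on average, than the whole population.

\subsection{The jump size distribution}

The second moment of $Z$ plays no role in existence. By Theorem~\ref{thm-existence}(ii), it is finite exactly when the shape has a finite mean.

It is suggested in \cite{St20} that the density assumption for attraction can be weakened considerably, and Theorem~\ref{thm-attraction} confirms this. The remaining condition cannot be dropped. As observed in \cite{St20}, attraction fails when $J$ and $f(\cdot,0)$ are concentrated on a common lattice $h\Z$.

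\end{document}
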